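\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,parskip}
\usepackage[margin=3cm,top=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CK}{\textsf{CK}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\red}{\mathit{red}}
\newcommand{\blue}{\mathit{blue}}
\newcommand{\all}{\mathit{all}}
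\newcommand{\home}{\mathit{home}}
\newcommand{\rel}[1]{\xrightarrow{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\models}{\Vdash}

\title{PDL without tests lacks Craig Interpolation over\\
every universal frame class of unbounded diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gattinger recently showed that test-free Propositional Dynamic Logic (PDL) lacks Craig Interpolation, and Studer had shown the same for common knowledge over K and K4.
We prove that no universal frame condition brings interpolation back, except by making reachability trivial:
over every class of frames that is closed under subframes and has unbounded diameter, both test-free PDL and the logic of common knowledge lack interpolation.
For universal Horn classes this gives an exact classification: common knowledge has interpolation if and only if the diameter is bounded.

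We also treat common knowledge over classes with no closure condition.
Uniform interpolation fails over every class of unbounded diameter, but there is such a class over which Craig Interpolation holds.
\end{abstract}

\section{Introduction}

Propositional Dynamic Logic (PDL)~\cite{FL} extends modal logic with regular programs and tests.
It has Craig Interpolation~\cite{PDL}: every valid implication $\phi\to\psi$ factors through a formula in the vocabulary shared by $\phi$ and $\psi$.
Gattinger~\cite{Gat} showed that this property is lost when tests are removed.

Iteration without tests is usually studied over restricted classes of frames.
Common knowledge is the iteration of a union of equivalence relations, and the temporal ``always'' is the iteration of a function.
The counterexample of~\cite{Gat} uses one particular model, which has dead ends and is neither symmetric nor deterministic.
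So it leaves open whether the failure comes from the freedom to build such models, or from iteration itself.

Some frame conditions do restore interpolation.
If $a$ is transitive, then $[a^*]\phi$ is just $\phi\land[a]\phi$, and we are back in K4.
The same trivialization happens whenever the class has \emph{bounded diameter}, meaning that whatever is reachable is reachable in a fixed number of steps.
Our main result says that for universal frame conditions there is no other way.

\begin{quote}
\textbf{Main result} (Theorem~\ref{t:main} and Corollary~\ref{c:main}).
\emph{If test-free PDL, or its common knowledge fragment, has Craig Interpolation over a class of frames closed under subframes, then this class has bounded diameter.}
\end{quote}

The class need not be elementary, its logic need not be decidable, and the atomic programs may interact in any way.
For classes defined by universal Horn sentences the converse also holds, both for common knowledge and for single-program test-free PDL (Corollary~\ref{c:horn}).

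The difficulty is that we cannot choose the frame of our countermodel.
We only know that the class contains long shortest paths, and these may have arbitrary backward edges.
Such edges restrict what a valid implication can say about the path, and they also let a would-be interpolant compute with it.
We therefore use two counterexamples, where the second is built from a hypothetical interpolant for the first.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:basics} fixes notation.
Section~\ref{sec:overview} presents the counterexamples and the plan of the proof.
Section~\ref{sec:ultra} is a detour through ultrafilters, and Section~\ref{sec:proofs} proves the main result.
Section~\ref{sec:arbitrary} deals with arbitrary classes of frames, and Section~\ref{sec:method} lists what the proofs depend on.

\section{Related Work}\label{sec:related}

Tests add expressive power to PDL~\cite{BP}, and relativized common knowledge is more expressive than common knowledge~\cite{BEK}.
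Theorem~\ref{t:uniform} extends the latter result to every class of unbounded diameter.

Maksimova~\cite{Mak} refuted the Beth property, and thus interpolation, for temporal logics with ``next''.
Studer~\cite{Stu} adapted her proof to common knowledge over K and over multi-agent K4.
Interpolation for fragments of LTL is studied in~\cite{GC}.
These results and the one in~\cite{Gat} concern particular kinds of frames.
Our second counterexample is a version for automata of the one in~\cite{Gat}, from which we take the idea of certifying a path by a backward closed set.

On the positive side, the basic modal logic of every universal Horn class has interpolation, by the method of Marx~\cite{Marx}; see also~\cite{BCI}.
Corollary~\ref{c:horn} shows that adding common knowledge destroys this in every case where it adds anything.

The closest general negative result is by Kowalski and Metcalfe~\cite{KM}: a strongly Kripke complete modal logic with \emph{uniform deductive} interpolation is weakly transitive, that is, its frames have bounded diameter.
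That theorem is about a different property and about the language without iteration.
We use their argument in the last step of Theorem~\ref{t:uniform}.

\section{Basics}\label{sec:basics}

We fix a finite nonempty set $A$ of atomic programs, and we also write $A$ for their union as a program.

\begin{definition}
\emph{Test-free} formulas and programs are given by
\[
\phi ::= \bot \mid p \mid \lnot\phi \mid \phi\land\phi \mid \dia{\alpha}\phi
\qquad\qquad
\alpha ::= a \mid \alpha\cup\alpha \mid \alpha;\alpha \mid \alpha^*
\]
where $p$ is a proposition letter and $a\in A$.
We let $[\alpha]\phi:=\lnot\dia{\alpha}\lnot\phi$.
The \emph{common knowledge fragment} \CK{} allows only the programs $a\in A$ and $A^*$; there $\dia{A}\phi$ abbreviates $\bigvee_{a\in A}\dia{a}\phi$.
The \emph{depth} of a formula is the nesting depth of its modalities.
\end{definition}

A \emph{frame} is a structure $F=(W,(R_a)_{a\in A})$ and a \emph{model} is a frame with a valuation.
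The relations $R_\alpha$ and the truth relation $\models$ are the usual ones.
Note that for test-free $\alpha$ the relation $R_\alpha$ depends only on the frame.
A \emph{subframe} is an induced substructure, so every class defined by universal first-order sentences is closed under subframes.

\begin{definition}
Let $\Cl$ be a class of frames and $\Gamma_1,\Gamma_2$ finite sets of formulas.
An \emph{interpolant for $\Gamma_1;\Gamma_2$ over $\Cl$} is a formula $\theta$ whose proposition letters occur in both sets, such that $\bigwedge\Gamma_1\to\theta$ and $\theta\to\lnot\bigwedge\Gamma_2$ are valid on $\Cl$.
A language \emph{has interpolation over $\Cl$} iff any two of its finite sets that are not jointly satisfiable over $\Cl$ have an interpolant in that language.
\end{definition}

Unlike~\cite{Gat}, we allow $\theta$ to use all atomic programs in $A$.
This only makes negative results stronger.

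\begin{definition}
The \emph{distance} from $x$ to $y$ is the length of a shortest $R_A$-path from $x$ to $y$, or $\infty$ if there is none.
A class of frames has \emph{bounded diameter} iff there is a common bound on all finite distances in its frames.

A frame has a \emph{neck of length $n$} iff it has a state, called $0$, such that for each $i\le n$ exactly one state has distance $i$ to $0$.
We call that state $i$, and we call $0,\dots,n$ the \emph{neck states}.
The \emph{height} $\hgt(x)$ of any state $x$ is its distance to $0$.
\end{definition}

An edge lowers the height by at most one, but it may raise the height by any amount.

We handle programs through automata.
An \emph{automaton} $B$ is a finite set $Q$ with transitions $r\rel{a}r'$, where $r,r'\in Q$ and $a\in A$.
The graph $F\times B$ has vertices $W\times Q$, and an edge from $(x,r)$ to $(y,r')$ iff $xR_ay$ and $r\rel{a}r'$ for some $a$.
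We write $\leadsto$ for reachability in this graph in zero or more steps.
The height of $(x,r)$ is that of $x$.

For a test-free formula $\theta$, let $B(\theta)$ be the disjoint union of $\varepsilon$-free nondeterministic automata for the programs in the modalities of $\theta$.
For $a\in A$ we use a single transition between two states, and for $A^*$ a single state with all loops.
Each such program $\alpha$ then has sets $I_\alpha,O_\alpha\subseteq Q$ such that in every frame
\begin{equation}\label{e:run}
xR_\alpha y \quad\text{iff}\quad (x,r)\leadsto(y,r') \text{ for some } r\in I_\alpha \text{ and } r'\in O_\alpha .
\end{equation}
A descending path cannot skip a neck state, which gives the following.

\begin{fact}\label{f:cut}
If $(x,r)\leadsto(y,r')$ and $c$ is a neck state with $\hgt(x)\ge c\ge\hgt(y)$, then $(x,r)\leadsto(c,r'')\leadsto(y,r')$ for some $r''\in Q$.
\end{fact}

\begin{definition}
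Let $F$ have a neck and let $s\in Q$.
An \emph{$s$-descent of length $K$} in $F\times B$ is a sequence of neck states $d_1<\dots<d_K$ such that for all $i<j$ we have $(d_j,s)\leadsto(d_i,s)$ but not $(d_i,s)\leadsto(d_j,s)$.

A set $C$ of neck states is \emph{$B$-homogeneous} iff there is a relation $E\subseteq Q^2$ such that for all $c<c'$ in $C$ and all $r,r'\in Q$ we have $(c',r)\leadsto(c,r')$ iff $rEr'$.
\end{definition}

By Ramsey's theorem, every large enough set of neck states has a $B$-homogeneous subset of size $\ell$.
Here ``large enough'' depends only on $B$ and $\ell$.

\section{Counterexamples and Overview}\label{sec:overview}

The first pair of sets disagrees about the last colour seen on the way to a $t$-state:
\begin{align*}
\Gamma_{\red} := \{\ &\lnot q,\ \dia{A^*}t,\ [A^*](t\to q),\ [A^*]\big(q\to(\lnot\red\land\lnot\blue)\big),\\
&[A^*]\big((\lnot q\land\dia{A}q)\to(\red\land\lnot\blue)\big)\ \}.
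\end{align*}
The set $\Gamma_{\blue}$ is obtained by swapping $\red$ with $\blue$ and replacing $q$ by a new letter $q'$.
The shared letters are $\red$, $\blue$ and $t$.

The second pair depends on an automaton $B$ and a state $s\in Q$ that lies on a cycle.
The nonempty words leading from $s$ to $s$ form a nonempty regular language without the empty word, so they are described by a test-free program.
Let $\beta$ be the star of this program.
It describes all words leading from $s$ to $s$.
If $s$ has loops for all $a\in A$, we simply take $\beta:=A^*$.
With $r$ ranging over the states and $r\rel{a}r'$ over the transitions of $B$, let
\begin{align*}
\Delta_1 := \{\ & f_s,\ \dia{\beta}(g_s\land t),\ [A^*](f_r\to[a]f_{r'}),\ [A^*](\dia{a}g_{r'}\to g_r),\ [A^*]\big((f_r\land g_r)\to p_r\big)\ \},\\
\Delta_2 := \{\ & u_s,\ [A^*](u_s\to\lnot t),\ [A^*]\big(u_r\to[a](p_{r'}\to u_{r'})\big)\ \}.
\end{align*}
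The shared letters are among $t$ and the $p_r$.

Let $\Cl$ be a class with arbitrarily long necks.
The argument has four steps.
\begin{enumerate}
\item[(1)] Neither pair is jointly satisfiable, on any frame. (Lemma~\ref{l:unsat})
\item[(2)] If $\theta$ is a test-free interpolant for $\Gamma_{\red};\Gamma_{\blue}$ over $\Cl$, then for some state $s$ of $B(\theta)$ there are arbitrarily long $s$-descents. (Lemma~\ref{l:descents})
\item[(3)] For this automaton and state, an interpolant for $\Delta_1;\Delta_2$ would tell us, at many places along a descent, whether $t$ holds at a state far below. (Lemma~\ref{l:slabs} and proof of Theorem~\ref{t:main})
\item[(4)] No test-free formula can do that. (Lemma~\ref{l:lookahead})
\end{enumerate}

\begin{lemma}\label{l:unsat}
Neither $\Gamma_{\red}\cup\Gamma_{\blue}$ nor $\Delta_1\cup\Delta_2$ is satisfiable.
\end{lemma}
\begin{proof}
Suppose $w\models\Gamma_{\red}\cup\Gamma_{\blue}$ and take a path from $w$ to a $t$-state.
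It starts with $\lnot q$ and ends with $q$.
Its last $\lnot q$-state satisfies $\red\land\lnot\blue$, and all later states have no colour.
So the last coloured state of the path satisfies $\red\land\lnot\blue$.
The same reasoning with $q'$ shows that it satisfies $\blue\land\lnot\red$, a contradiction.

Suppose $w\models\Delta_1\cup\Delta_2$.
There is a path in $F\times B$ from $(w,s)$ to some $(v,s)$ with $v\models g_s\land t$.
For each $(x,r)$ on this path we get $x\models f_r$ by forward induction and $x\models g_r$ by backward induction, hence $x\models p_r$.
Another forward induction gives $x\models u_r$.
Thus $v\models u_s\land t$, contradicting $\Delta_2$.
\end{proof}

\section{Almost Local Relations and Ultrafilters}\label{sec:ultra}

This section proves an inexpressibility result for basic modal logic, to be used in step~(2).
Let $W$ be a set containing $\Nats$.

\begin{definition}
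A relation $R\subseteq W^2$ is \emph{almost local} iff it can be written as
\[ R=R'\cup(X_1\times Y_1)\cup\dots\cup(X_l\times Y_l) \]
such that for every $y\in\Nats$ the set $\{x\mid xR'y\}$ is a finite subset of $\Nats$.

A \emph{marking} is a function $\sigma$ from a finite nonempty set of positive integers to $\{\red,\blue\}$.
Its \emph{last colour} is $\sigma(\min\dom\sigma)$.
\end{definition}

A marking gives a valuation of $\red$ and $\blue$.
We keep the valuation of all other letters fixed and write $\sem{\psi}_\sigma$ for the resulting truth set of $\psi$.

\begin{lemma}\label{l:lastcolour}
Let $\theta$ be a basic modal formula whose modalities are interpreted by almost local relations on $W$, and let $w\in W$.
Then there are two markings with different last colours that give $\theta$ the same truth value at $w$.
\end{lemma}
\begin{proof}
Let $\sigma\tau$ be the union of $\sigma$ with the part of $\tau$ above $\max\dom\sigma$.
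This operation on markings is associative, and $\sigma\tau$ has the last colour of $\sigma$.
For an ultrafilter $U$ on the set of markings, $\forall^U\tau$ means ``for all $\tau$ in some member of $U$''.
The product of two ultrafilters is defined by
\[ Z\in VU \quad\text{iff}\quad \forall^V\sigma\ \forall^U\tau:\ \sigma\tau\in Z . \]
Let $S$ be the set of those $U$ with $\forall^U\tau:\min\dom\tau>c$ for every $c\in\Nats$.
It is nonempty, topologically closed and closed under products, so it is a compact right topological semigroup.
Every such semigroup has a minimal left ideal $L$, and then $SU=L$ for all $U\in L$~\cite[Chapters~2 and~4]{HS}.
For each colour, some $V\in S$ concentrates on markings with that last colour, and for $U\in L$ so does $VU\in L$.
It therefore suffices to prove the following claim and apply it to $\theta$ and $Y=\{w\}$.

\emph{Claim.}
For every formula $\psi$ and every $Y\subseteq W$, the statement
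\begin{equation}\label{e:meets}
\forall^U\tau:\ \sem{\psi}_\tau\cap Y\ne\varnothing
\end{equation}
holds for all $U\in L$ or for none.

We use induction on the depth of $\psi$.
For each subformula $\dia{R}\chi$ of $\psi$ and each rectangle $X_i\times Y_i$ of $R$, record whether $\sem{\chi}_\tau$ meets $Y_i$.
Call this finite list of bits $\gamma(\tau)$.
By the induction hypothesis there is a single list $\gamma_0$ such that $\forall^U\tau:\gamma(\tau)=\gamma_0$ for all $U\in L$.

Apart from these bits, $\psi$ is local:
\begin{quote}
$(\dagger)$ For each finite $D\subseteq\Nats$ there is a finite $D'\subseteq\Nats$ such that, if $\tau$ and $\tau'$ agree outside $D$ and $\gamma(\tau)=\gamma(\tau')$, then $\sem{\psi}_\tau$ and $\sem{\psi}_{\tau'}$ agree outside $D'$.
\end{quote}
This follows by induction on the subformulas of $\psi$.
For $\dia{R}\chi$ the contribution of the rectangles is fixed by $\gamma$.
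So differences can arise only at $R'$-predecessors of the finitely many exceptional states for $\chi$.

Now suppose \eqref{e:meets} holds for $U\in L$.
Every element of $L$ has the form $VU$ with $V\in S$, so we must show \eqref{e:meets} for $VU$.
\begin{itemize}
\item Suppose some $y\in Y$ satisfies $\forall^U\tau:y\in\sem{\psi}_\tau$.
The truth of $\psi$ at $y$ is determined by the letters at $y$ and by finitely many statements ``$\sem{\chi}_\tau$ meets the set of $R$-successors of $y$'', with $\chi$ of smaller depth.
For every ultrafilter in $S$, almost all markings leave $y$ unmarked.
The induction hypothesis thus gives $\forall^{VU}\tau:y\in\sem{\psi}_\tau$.
\item Suppose there is no such $y$.
Since $VU\in L$, we have $\forall^V\sigma\,\forall^U\tau:\gamma(\sigma\tau)=\gamma_0$.
Fix any $\sigma$ with $\forall^U\tau:\gamma(\sigma\tau)=\gamma_0$, and take $D'$ from $(\dagger)$ for $D=\dom\sigma$.
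For $U$-almost all $\tau$ the following hold: $\tau$ lies entirely above $\sigma$, we have $\gamma(\tau)=\gamma(\sigma\tau)$, and $\sem{\psi}_\tau$ meets $Y$ but misses the finite set $Y\cap D'$.
For these $\tau$ also $\sem{\psi}_{\sigma\tau}$ meets $Y$, by $(\dagger)$.
This proves \eqref{e:meets} for $VU$.\qedhere
\end{itemize}
\end{proof}

\section{Countermodels and Proofs}\label{sec:proofs}

We begin with step~(2).
The idea is that without long descents, all programs become almost local in the limit.

\begin{lemma}\label{l:descents}
Let $\Cl$ contain frames with arbitrarily long necks, and let $\theta$ be a test-free interpolant for $\Gamma_{\red};\Gamma_{\blue}$ over $\Cl$.
Then $B(\theta)$ has a state $s$ such that the graphs $F\times B(\theta)$ with $F\in\Cl$ contain arbitrarily long $s$-descents.
\end{lemma}
\begin{proof}
Suppose not.
As $B(\theta)$ has finitely many states, there is a $K$ such that no descent of length $K$ exists at all.
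For each $n$ choose $F_n\in\Cl$ with a neck of length $n$.
Expand $F_n$ by a constant for each $i\in\Nats$, naming the neck state $i$ if $i\le n$.
Also add, for all $r,r'\in Q$, the binary relation $\{(x,y)\mid(x,r)\leadsto(y,r')\}$.

Let $W$ be an ultraproduct of these structures over a nonprincipal ultrafilter on $\Nats$.
The constants give a copy of $\Nats$ in $W$, and we assign height $\infty$ to all other elements.
From now on $\leadsto$ is the relation on $W\times Q$ given by the ultraproduct, and $R_\alpha$ on $W$ is defined by \eqref{e:run}.
By {\L}o\'s's theorem $\leadsto$ is a preorder and Fact~\ref{f:cut} holds for every $c\in\Nats$.

We show that each $R_\alpha$ is almost local.
A \emph{component} is a class of mutual reachability under $\leadsto$.
Call it \emph{large} iff it meets $\Nats\times Q$ but is not a finite subset of $\Nats\times Q$.
By Fact~\ref{f:cut} a large component has a member at every sufficiently large finite height.
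Hence there are at most $|Q|$ large components.
Each large component $Z$ gives a rectangle contained in $R_\alpha$, namely
\[
\{x\mid (x,r)\leadsto Z\text{ for some }r\in I_\alpha\}\times\{y\mid Z\leadsto(y,r')\text{ for some }r'\in O_\alpha\}.
\]
Fix $y\in\Nats$ and let $N:=K|Q|$.
Choose $y<d_1<\dots<d_N$ in $\Nats$ such that every component that is not large and has a member of height $d_j$ lies strictly below height $d_{j+1}$.
Suppose $xR_\alpha y$ and $\hgt(x)\ge d_N$.
Repeated use of Fact~\ref{f:cut} gives
\[ (x,r)\leadsto(d_N,s_N)\leadsto\dots\leadsto(d_1,s_1)\leadsto(y,r') \]
with $r\in I_\alpha$ and $r'\in O_\alpha$.
If no $(d_j,s_j)$ is in a large component, then they are in pairwise different components, and $K$ of them have the same automaton state.
By {\L}o\'s's theorem this gives a descent of length $K$ for some $F_n$, which is impossible.
So $(x,y)$ belongs to one of the rectangles.
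All remaining $R_\alpha$-predecessors of $y$ lie in $\{0,\dots,d_N-1\}$, as required.

Now let $t$ hold only at $0$, and let $w\in W$ be represented by the sequence whose $n$-th entry is the neck state $n$ of $F_n$.
Lemma~\ref{l:lastcolour} gives two markings with different last colours that agree on $\theta$ at $w$.
By {\L}o\'s's theorem they agree on $\theta$ at state $n$ of $F_n$, for some $n$ above both of their domains.

On the other hand, let $\sigma$ be either marking and $d:=\min\dom\sigma$.
In $F_n$ the set $\{0,\dots,d-1\}$ is unmarked, contains $0$, and can be entered only from $d$.
Interpreting $q$ or $q'$ as this set makes $\Gamma_{\sigma(d)}$ true at $n$.
So the interpolant $\theta$ is true at $n$ under one marking and false under the other, a contradiction.
\end{proof}

For step~(3) we cut a descent into pieces that do not interfere with each other.
For $y<x$ in an $s$-descent, define the \emph{slab}
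\[ Z(x,y):=\{z\in W\times Q\mid (x,s)\leadsto z\leadsto(y,s)\}. \]

\begin{lemma}\label{l:slabs}
For all $B$ and $N$, every long enough $s$-descent contains a set $C$ of $N$ states with the following property.
Whenever $y<x<y'<x'$ are in $C$, the slabs $Z(x,y)$ and $Z(x',y')$ are disjoint and no edge of $F\times B$ joins them, in either direction.
\end{lemma}
\begin{proof}
Pass to a $B$-homogeneous subsequence $d_1<\dots<d_{4N+2}$ and let $C:=\{d_4,d_8,\dots,d_{4N}\}$.
Let $x=d_i$ and $y'=d_j$, so that $i+2\le j-2$.

Suppose $z\in Z(x,y)$ has height at least $d_{i+2}$.
By Fact~\ref{f:cut} there is an $r$ with $(x,s)\leadsto z\leadsto(d_{i+2},r)\leadsto(y,s)$.
Homogeneity gives $(d_{i+2},r)\leadsto(d_{i+1},s)$.
Then $(d_i,s)\leadsto(d_{i+1},s)$, which is impossible in a descent.

Suppose $z\in Z(x',y')$ has height at most $d_{j-2}$.
Then $(x',s)\leadsto(d_{j-2},r)\leadsto z\leadsto(y',s)$ for some $r$.
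Homogeneity gives $(d_{j-1},s)\leadsto(d_{j-2},r)$, so $(d_{j-1},s)\leadsto(d_j,s)$, again impossible.

Hence every height in $Z(x',y')$ exceeds every height in $Z(x,y)$ by at least two.
So the slabs are disjoint and no edge leads from the upper to the lower one.
An edge in the other direction would give $(x,s)\leadsto(y',s)$.
\end{proof}

Step~(4) is a counting argument.
Information from below reaches a neck state only through finitely many signals, and each signal is switched on at most once.

\begin{lemma}\label{l:lookahead}
For every test-free $\theta$ there is an $N$ such that every set of $N$ neck states of any frame contains states $y_1<x_1<\dots<y_M<x_M$ with the following property.
For every valuation of the letters other than $t$ there are $T\subseteq\{y_1,\dots,y_M\}$ and $j\le M$ such that, when $t$ holds exactly on $T$, the truth value of $\theta$ at $x_j$ differs from that of $t$ at $y_j$.
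\end{lemma}
\begin{proof}
Let $\theta$ have depth $k$ and $m$ subformulas of the form $\dia{\alpha}\psi$, and let $Q$ be the state set of $B(\theta)$.
Choose $M\ge2$ such that $2^M>(\ell+1)^{m|Q|}$, where $\ell:=M(k+2)$.
Choose $N$ so that any $N$ neck states contain a $B(\theta)$-homogeneous set $c_1<\dots<c_\ell$, say with relation $E$.
Fact~\ref{f:cut} applied to $c_1<c_2<c_3$ shows that $E\subseteq E;E$.
Split $c_1,\dots,c_\ell$ into $M$ consecutive blocks of $k+2$ states.
Let $y_j$ be the lowest and $x_j$ the highest state of block $j$.

Given a valuation, a subformula $\delta=\dia{\alpha}\psi$ and $i\le\ell$, define
\begin{align*}
P_\delta(i):=\{r\in Q\mid\ & rEr' \text{ and } (c_i,r')\leadsto(z,r'')\\
&\text{for some } r'\in Q,\ r''\in O_\alpha \text{ and } z\models\psi \text{ with } \hgt(z)\le c_i\}.
\end{align*}
From $E\subseteq E;E$ and homogeneity we get $P_\delta(i)\subseteq P_\delta(i+1)$.
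Call the family of all these sets the \emph{profile} of the valuation.
A profile is determined by one threshold for each $\delta$ and $r$, so there are at most $(\ell+1)^{m|Q|}$ profiles.

Let $\hgt(x)\ge c_{i+1}$.
By Fact~\ref{f:cut} and homogeneity, $x$ has an $R_\alpha$-successor of height at most $c_i$ that satisfies $\psi$ iff $(x,r_0)\leadsto(c_{i+1},r)$ for some $r_0\in I_\alpha$ and $r\in P_\delta(i)$.
This condition depends only on the frame and the profile.
Therefore, if two valuations have the same profile and agree on $\psi$ above height $c_i$, then they agree on $\dia{\alpha}\psi$ above height $c_{i+1}$.
By induction on depth, if they have the same profile and agree on all letters above height $c_i$, where $i+k\le\ell$, then they agree on $\theta$ above height $c_{i+k}$.

Now fix the letters other than $t$.
By the choice of $M$, two different sets $T,T'\subseteq\{y_1,\dots,y_M\}$ give the same profile.
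Let $y_j$ be the highest state on which they differ.
Then they agree on $\theta$ at $x_j$ but not on $t$ at $y_j$, so one of them is as required.
\end{proof}

\begin{theorem}\label{t:main}
Let $\Cl$ be any class containing frames with arbitrarily long necks.
Then some test-free implication that is valid on all frames has no test-free interpolant over $\Cl$.
The same holds with \CK{} in place of test-free PDL.
\end{theorem}
\begin{proof}
If $\Gamma_{\red};\Gamma_{\blue}$ has no interpolant in the language at hand, we are done by Lemma~\ref{l:unsat}.
Otherwise let $\theta_0$ be one, put $B:=B(\theta_0)$ and take $s$ from Lemma~\ref{l:descents}.
There is an $s$-descent of length two, so $s$ lies on a cycle and $\Delta_1;\Delta_2$ is defined.
If $\theta_0$ is in \CK{}, then $s$ must be the state for $A^*$, so $\beta=A^*$ and $\Delta_1,\Delta_2$ are in \CK{} too.
By Lemma~\ref{l:unsat} it remains to show that this pair has no test-free interpolant over $\Cl$.

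Suppose $\theta$ is one, and take $N$ from Lemma~\ref{l:lookahead}.
In some $F\in\Cl$ there is an $s$-descent long enough to contain a set $C$ as in Lemma~\ref{l:slabs}.
Choose $y_1<x_1<\dots<y_M<x_M$ in $C$ by Lemma~\ref{l:lookahead}, and write $Z_j:=Z(x_j,y_j)$ for the slabs in $F\times B$.
Let $p_r$ hold at $v$ iff $(v,r)\in Z_1\cup\dots\cup Z_M$.
Let $t$ hold exactly on an arbitrary $T\subseteq\{y_1,\dots,y_M\}$, and consider any $j$.
\begin{itemize}
\item Suppose $y_j\in T$.
Let $f_r$ hold at $v$ iff $(x_j,s)\leadsto(v,r)$, and let $g_r$ hold at $v$ iff $(v,r)\leadsto(y_j,s)$.
Then $x_j\models\Delta_1$, with $y_j$ as the witness for $\dia{\beta}(g_s\land t)$.
Hence $x_j\models\theta$.
\item Suppose $y_j\notin T$.
Let $u_r$ hold at $v$ iff $(v,r)\in Z_j$.
No edge leads from $Z_j$ to another slab, and $(y_i,s)\notin Z_j$ for $i\ne j$.
So $x_j\models\Delta_2$, and hence $x_j\not\models\theta$.
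\end{itemize}
The letters $f_r,g_r,u_r$ do not occur in $\theta$.
Thus for all $T$ and $j$ we have $x_j\models\theta$ iff $y_j\models t$, contradicting Lemma~\ref{l:lookahead}.
\end{proof}

\begin{corollary}\label{c:main}
If test-free PDL or \CK{} has interpolation over a class that is closed under subframes, then this class has bounded diameter.
\end{corollary}
\begin{proof}
The subframe on a shortest path of length $n$ has a neck of length $n$.
\end{proof}

\begin{corollary}\label{c:horn}
Let $\Cl$ be defined by universal Horn sentences.
Then \CK{} has interpolation over $\Cl$ iff $\Cl$ has bounded diameter.
If $|A|=1$, the same holds for test-free PDL.
\end{corollary}
\begin{proof}
One direction is Corollary~\ref{c:main}.
For the other, let $D$ bound all finite distances.
Then $\dia{A^*}\phi$ is equivalent to $\bigvee_{i\le D}\dia{A}^i\phi$, so \CK{} reduces to basic modal logic.

If $|A|=1$, so does test-free PDL.
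The set of execution lengths of a program $\alpha$ is semilinear~\cite[Section~5]{Gat}, hence has a period $\pi$ from some $n_0$ on.
A path of length at least $n_0+\pi(D+1)$ contains $\pi$ consecutive segments of length $D+1$, and each can be replaced by a shorter one.
Some nonempty set of these $\pi$ savings adds up to a multiple of $\pi$.
So every $\alpha$-path of such a length can be shortened to another $\alpha$-path, and only finitely many lengths matter.

It remains to recall Marx's argument for basic modal logic.
If $\Gamma_1;\Gamma_2$ has no interpolant, compactness gives $\omega$-saturated pointed models of $\Gamma_1$ and $\Gamma_2$, on frames in $\Cl$, that agree on all formulas in the shared letters.
Agreement on these formulas is a bisimulation between them.
As a subframe of the product frame it belongs to $\Cl$.
Both projections are bounded morphisms, so it carries a model of $\Gamma_1\cup\Gamma_2$.
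\end{proof}

\begin{remark}
Theorem~\ref{t:main} passes from a class to all larger classes.
For example, take the states $0,\dots,n$ with $a$-classes $\{0,1\},\{2,3\},\dots$ and $b$-classes $\{0\},\{1,2\},\dots$, and interpret any further programs as the identity.
These are S5 frames with necks.
So with two or more agents, common knowledge lacks interpolation over every class containing the S5 frames, including those of S4 and KD45.

Over S5 frames it is precisely the tests that are missing.
To obtain a PDL interpolant, replace each $a$ by $(a\cup a^{-1})^*$, apply interpolation for PDL with converse~\cite{KTV}, and remove the converses again by symmetry.
\end{remark}

For frames as simple as those in the remark, a direct argument gives more.
A \emph{line} is a frame on $\{0,\dots,n\}$ with an edge from each $i+1$ to $i$ and no edge between states that differ by more than one.
The use of parity below follows~\cite{Gur,Mak}.

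\begin{proposition}\label{p:beth}
Let $\Cl$ contain arbitrarily long lines.
Extend \CK{} by any modalities whose relations depend only on the frame.
The resulting language has neither the Beth property nor interpolation over $\Cl$.
\end{proposition}
\begin{proof}
Let $\Sigma(q)$ be the conjunction of $\dia{A^*}t$ and $t\to q$ and, for $\lambda\in\{q,\lnot q\}$,
\[
(\lambda\land p)\to[A](p'\leftrightarrow\lnot\lambda),\quad
(\lambda\land p')\to[A](p\leftrightarrow\lnot\lambda),\quad
(\lambda\land\lnot p\land\lnot p')\to[A]\lambda .
\]
Two solutions for $q$ that differ at a state differ at all its successors, and hence at some $t$-state, which is impossible.
So $\Sigma$ defines $q$ implicitly, and $([A^*]\Sigma(q)\land q)\to([A^*]\Sigma(q')\to q')$ is valid.

Take a line on $\{0,\dots,n\}$, let $N:=\lfloor n/3\rfloor$ and take bits $b_0,\dots,b_{N-1}$.
Let $t$ hold at $0$, let $p$ hold at $3i+1$ for all $i<N$, and let $p'$ hold at $3i+2$ iff $b_i=1$.
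Then $\Sigma$ has a solution, and it holds at $3N$ iff the number of ones is even.
An explicit definition or an interpolant would give constant-depth circuits for parity, with one gate for each subformula and state.
For large $N$ no such circuits with $O(N)$ gates exist~\cite{FSS,Has}.
\end{proof}

We end this section with a limitation.
With several atomic programs, bounded diameter makes $A^*$ trivial, but not necessarily a program such as $(a;b)^*$.
We do not know whether interpolation for test-free PDL over a subframe-closed class forces \emph{every} star to be eliminable.

\section{Arbitrary Classes of Frames}\label{sec:arbitrary}

We now drop all assumptions on the class and consider \CK{}.
A \emph{uniform interpolant} of $\phi$ for a set $P$ of letters is a consequence of $\phi$ in the letters $P$ that implies all such consequences.

\begin{theorem}\label{t:uniform}
Let $\Cl$ be any class of unbounded diameter.
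Then no \CK{} formula is equivalent over $\Cl$ to the PDL formula $\upsilon:=\dia{(p?;A)^*}t$, and \CK{} does not have uniform interpolation over $\Cl$.
\end{theorem}
\begin{proof}
Let $\theta$ be a \CK{} formula of depth $k$ with $m$ \emph{starred} subformulas $\dia{A^*}\psi$.
Its truth at $x$ is determined by the letters and the starred subformulas at the states within distance $k$ from $x$.
Take a very long shortest path $v_n,\dots,v_0$ in a frame of $\Cl$.
We make $p$ and $t$ true only on this path, and all other letters false everywhere.
The strongly connected components of the frame cut the path into intervals, so there is a long interval or there are many.

\emph{A long interval.}
After shortening the path we may assume that it lies in one component $G$ and that $n=(2^m+1)(k+2)$.
For $1\le j\le2^m+1$ let the valuation $V_j$ make $t$ true at $v_0$, and $p$ true on the path except at the states $v_{i(k+2)}$ with $i\ge j$.
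Each starred subformula is constant on $G$, so there are $j<j'$ for which these constants coincide.
States outside $G$ that are reachable from $G$ cannot reach the path, so there $V_j$ and $V_{j'}$ agree on all formulas.
The two valuations also agree within distance $k$ from $x:=v_{j'(k+2)-1}$.
So they agree on $\theta$ at $x$.
But $\upsilon$ is true at $x$ under $V_{j'}$ and false under $V_j$, because no edge skips $v_{j(k+2)}$ on the way down the path.

\emph{Many intervals.}
Choose $M$ with $2^M>2^m(2M+1)^m$.
Choose $M$ segments of the path, numbered starting from the end $v_0$, where segment $j$ leads from $x_j$ to $y_j$ in $k+1$ steps.
We arrange that consecutive segments have a state of the path between them, and that $x_j$ does not reach $y_{j+1}$.
Then no edge joins two different segments.
Let $p$ hold on the segments and $t$ on a set $T\subseteq\{y_1,\dots,y_M\}$, so that $x_j\models\upsilon$ iff $y_j\in T$.

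Each starred subformula changes its value at most once along $y_1,x_1,\dots,y_M,x_M$.
So there are at most $(2M+1)^m$ patterns of such values.
In each pattern all but at most $m$ indices $j$ are \emph{quiet}, meaning that no value changes between $y_j$ and $x_j$.
By the choice of $M$ there are $T\ne T'$ with the same pattern that differ only at quiet indices.
Let $j$ be the least index where they differ, and let $z$ be reachable from $x_j$.
If $z$ reaches $y_j$, then by quietness the pattern determines the starred subformulas at $z$.
Otherwise $z$ reaches no $y_i$ with $i\ge j$, so $T$ and $T'$ agree on all formulas at $z$.
They also agree on the letters within distance $k$ from $x_j$.
Hence they agree on $\theta$ at $x_j$, but not on $\upsilon$.

For the second statement let $\phi:=u\land[A^*]\big(u\to(\lnot t\land(p\to[A]u))\big)$, and suppose $\theta$ is a uniform interpolant of $\phi$ for $\{p,t\}$.
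Every pointed model of $\lnot\upsilon$ satisfies $\phi$ once $u$ is interpreted as $\lnot\upsilon$, so $\lnot\upsilon$ implies $\theta$.
For each $i$, the formula $\phi$ implies $[(p?;A)^i]\lnot t$, which can be written as a basic modal formula.
So $\theta$ implies all of these, and hence $\lnot\upsilon$.
Thus $\lnot\theta$ is equivalent to $\upsilon$, which we have ruled out.
\end{proof}

One might now expect Corollary~\ref{c:main} to hold for \CK{} over all classes.
It does not.

\begin{definition}
Let $A=\{a,{\lhd},{\rhd},\all,\home\}$.
A frame belongs to the class $\mathcal{E}$ iff, for some $n\ge1$, it consists of \emph{core} states $x_1,\dots,x_n,y_1,\dots,y_n,e$ and any set of \emph{free} states, with exactly these edges:
\begin{itemize}
\item $x_i\rel{a}x_j$ for $j\le i+1$, and $e\rel{a}y_i\rel{a}x_i$ for all $i$;
\item $y_i\rel{\lhd}y_j$ for $j<i$, and $y_i\rel{\rhd}y_j$ for $j>i$, and $x_n\rel{\rhd}e$;
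\item $e\rel{\all}z$ and $z\rel{\home}x_1$ for every state $z$;
\item arbitrary edges labelled $a$, $\lhd$ or $\rhd$ that start in free states.
\end{itemize}
\end{definition}

The distance from $x_1$ to $e$ is $n$, so $\mathcal{E}$ has unbounded diameter.
Every state reaches every other state, and $e$ is the only state satisfying $\dia{\all}\top$.
The states $y_i$ let a formula read the core as a word, in both directions.

We need a lemma about words.
Consider formulas built from the symbols of a finite alphabet $\Sigma$ with Boolean connectives and the modalities ``somewhere strictly to the left'' and ``somewhere strictly to the right''.
Write $v\approx_k w$ iff each such formula of depth at most $k$ holds somewhere in $v$ exactly when it holds somewhere in $w$.
Suppose some positions of a word are designated as \emph{pins}.
They cut the rest of the word into possibly empty \emph{gaps}.
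A \emph{refill} of the word keeps the pins and replaces each gap by any word over the symbols occurring in that gap.
The following proof uses the standard factorization for unary temporal logic, see~\cite{TW}.

\begin{lemma}\label{l:refill}
For all $\Sigma$ and $s$ there is a $k$ such that any words $v\approx_k w$ over $\Sigma$ with at most $s$ pins in total have a common refill.
\end{lemma}
\begin{proof}
We use induction on $|\Sigma|$, the empty alphabet being trivial.
Let $k'$ work for all proper subalphabets and put $k:=k'+2s+2$.

Suppose $v\approx_{d+1}w$ and both words contain all of $\Sigma$.
The symbol $c$ whose first occurrence comes last is the same in both, since a formula of depth one identifies it.
Write $v=v'cv''$ and $w=w'cw''$ at these first occurrences, and call $v'c$ and $w'c$ corresponding \emph{left blocks}.
The positions before the first $c$ are definable with depth one, and so are those after it.
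Relativizing formulas therefore gives $v'\approx_d w'$ and $v''\approx_d w''$.

Remove left blocks from $v$ and $w$ in this way, at most $2s+2$ times.
Corresponding blocks have a common refill, by the induction hypothesis for $\Sigma\setminus\{c\}$.
If the process stops early, the two remainders miss a symbol and also have a common refill.
Concatenating all these refills then proves the lemma.

Otherwise both words have $2s+2$ left blocks.
Cut $s+1$ \emph{right blocks} from each word symmetrically; they do not overlap the first $s+1$ left blocks.
Among the first $s+1$ pairs of left blocks there is a pair without pins, and likewise on the right.
So $v=v_1v_2v_3$ and $w=w_1w_2w_3$, where $v_2$ and $w_2$ begin and end with pin-free blocks, and where $v_1,w_1$ and $v_3,w_3$ consist of corresponding blocks.
Let $u_1$ and $u_3$ be common refills of these two pairs.
Then $u_1v_2w_2u_3$ is a refill of $v$, because $w_2$ is inserted into a gap that contains all of $\Sigma$.
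For the same reason it is a refill of $w$.
\end{proof}

\begin{theorem}\label{t:exotic}
\CK{} has interpolation over $\mathcal{E}$, although $\mathcal{E}$ has unbounded diameter.
\end{theorem}
\begin{proof}
Suppose $\Gamma_1;\Gamma_2$ has no \CK{} interpolant over $\mathcal{E}$.
We show that $\Gamma_1\cup\Gamma_2$ is satisfiable over $\mathcal{E}$.
Let $P$ be the set of shared letters, and let $\equiv_d$ denote agreement on all \CK{} formulas over $P$ of depth at most $d$.
There are finitely many such formulas up to equivalence.
So for every $k$ there are models over $\mathcal{E}$ with $\M_1,w_1\models\Gamma_1$ and $\M_2,w_2\models\Gamma_2$ and $w_1\equiv_k w_2$.
Let $\Phi_i$ be the set of subformulas of $\Gamma_i\cup\{\dia{\all}\top\}$.
The \emph{type} $\tp_i(z)$ of a state $z$ of $\M_i$ is the set of formulas in $\Phi_i$ true at $z$.
We take $k$ large in terms of $\Phi_1$ and $\Phi_2$.

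We will build a frame in $\mathcal{E}$ and label each state with a pair of types that agree on $P$.
For $i=1,2$ we ensure the following.
\begin{enumerate}
\item[(i)] The $i$-th labels that occur are exactly the types realized in $\M_i$.
\item[(ii)] For each new state $z$ there is a state $z^*$ of $\M_i$ whose type is the $i$-th label of $z$, such that for every $c\in A$ the $i$-th labels of the $c$-successors of $z$ are exactly the types of the $c$-successors of $z^*$.
\end{enumerate}
Read off the valuation from the labels.
Since $\dia{A^*}$ is the global modality, induction then shows that a formula in $\Phi_i$ holds at $z$ iff it belongs to the $i$-th label of $z$.
So it suffices that, in addition, some state has the label $(\tp_1(w_1),\tp_2(w_2))$.

\emph{The core.}
Let $v_i$ be the word whose $j$-th symbol is $(\tp_i(x_j),\tp_i(y_j))$, taken in $\M_i$.
Pin the first and last occurrence of each symbol, and also the position immediately before each first occurrence.
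The number of pins is bounded in terms of $\Phi_i$.
Let $\bar v_i$ be obtained from $v_i$ by intersecting all types with $P$.
A formula about position $j$ of $\bar v_i$ translates into a \CK{} formula at $y_j$, and ``somewhere $\psi$'' translates into $\dia{A^*}(\dia{\all}\top\land\dia{a}\psi)$.
Hence $\bar v_1\approx_{k-3}\bar v_2$, and Lemma~\ref{l:refill} gives a common refill, say of length $n$.
Choosing preimages within each gap, we lift it to refills $v_1'$ of $v_1$ and $v_2'$ of $v_2$.
These two words label the states $x_j,y_j$ of a new core of size $n$.
The new state $e$ gets the label $(\tp_1(e),\tp_2(e))$.

For a position $j$ of $v_i'$, let $j^*$ be the corresponding pin of $v_i$, or else a position with the same symbol in the corresponding gap.
First and last occurrences are the same pins in both words.
The gaps just before first occurrences and the final gap are empty in both.
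So $j$ and $j^*$ have the same set of symbols to their left, the same set to their right, and the same set up to and including the next position.
Moreover, $j$ is first or last iff $j^*$ is.
This gives (ii) for all $x_j$ and $y_j$.
It also gives (ii) for $e$, once (i) is established.

\emph{The free states.}
Let $T_d:=\{(\tp_1(z_1),\tp_2(z_2))\mid z_1\equiv_d z_2\}$.
These sets decrease with $d$, so $T_d=T_{d+1}$ for some $d$ with $1\le d<k$.
As $w_1\equiv_{d+1}w_2$ and $\dia{A^*}$ is global, each state of either model is $\equiv_d$-equivalent to a state of the other.
In particular the label of $e$ is in $T_d$, and no other pair in $T_d$ has $\dia{\all}\top$ in a component.
For each of these other pairs we add one free state with that label.
So each pair in $T_d$, including $(\tp_1(w_1),\tp_2(w_2))$, is \emph{represented} by a free state or by $e$.
This gives (i).

For each free state choose $z_1\equiv_{d+1}z_2$ realizing its label.
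For $c\in\{a,{\lhd},{\rhd}\}$, give it $c$-edges to the representatives of all pairs $(\tp_1(z_1'),\tp_2(z_2'))$ with $z_1\rel{c}z_1'$, $z_2\rel{c}z_2'$ and $z_1'\equiv_d z_2'$.
Every $c$-successor of $z_1$ or $z_2$ occurs in such a pair, because $z_1\equiv_{d+1}z_2$.
Also, the new state $x_1$ is labelled with the types of the two old states $x_1$.
So (ii) holds for free states with $z^*=z_i$.
\end{proof}

\section{Methodology}\label{sec:method}

The proofs and this text were produced by a language model.
Unlike the result of~\cite{Gat}, they have not been formalized in a proof assistant.
Beyond elementary automata theory, Theorem~\ref{t:main} depends on three classical results: Ramsey's theorem, {\L}o\'s's theorem, and the existence of minimal left ideals in compact right topological semigroups.
Ultrafilters on finite partial colourings of $\Nats$ are a standard tool in Ramsey theory, see~\cite{BBH}.
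The circuit lower bound for parity is used only in Proposition~\ref{p:beth}.

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{BGH+26}
\bibitem[BBH94]{BBH} V.~Bergelson, A.~Blass and N.~Hindman. Partition theorems for spaces of variable words. \emph{Proceedings of the London Mathematical Society} 68 (1994), 449--476.
\bibitem[BCI25]{BCI} N.~Bezhanishvili, B.~ten Cate and R.~Iemhoff. Six proofs of interpolation for the modal logic K. arXiv:2510.16398, 2025.
\bibitem[BEK06]{BEK} J.~van Benthem, J.~van Eijck and B.~Kooi. Logics of communication and change. \emph{Information and Computation} 204 (2006), 1620--1662.
\bibitem[BGH+26]{PDL} M.~Borzechowski, M.~Gattinger, H.~H.~Hansen, R.~Ramanayake, F.~Trucco Dalmas and Y.~Venema. Propositional Dynamic Logic has Craig Interpolation: a tableau-based proof. \emph{Logical Methods in Computer Science}, accepted, 2026. arXiv:2503.13276.
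\bibitem[BP81]{BP} F.~Berman and M.~Paterson. Propositional dynamic logic is weaker without tests. \emph{Theoretical Computer Science} 16 (1981), 321--328.
\bibitem[FL79]{FL} M.~J.~Fischer and R.~E.~Ladner. Propositional dynamic logic of regular programs. \emph{Journal of Computer and System Sciences} 18 (1979), 194--211.
\bibitem[FSS84]{FSS} M.~Furst, J.~B.~Saxe and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy. \emph{Mathematical Systems Theory} 17 (1984), 13--27.
\bibitem[Gat26]{Gat} M.~Gattinger. Propositional Dynamic Logic without tests does not have Craig Interpolation. arXiv:2611.16759, 2026.
\bibitem[GC09]{GC} A.~Gheerbrant and B.~ten Cate. Craig interpolation for linear temporal languages. In \emph{Computer Science Logic}, LNCS 5771, 2009, 287--301.
\bibitem[Gur84]{Gur} Y.~Gurevich. Toward logic tailored for computational complexity. In \emph{Computation and Proof Theory}, Lecture Notes in Mathematics 1104, 1984, 175--216.
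\bibitem[H{\aa}s86]{Has} J.~H{\aa}stad. Almost optimal lower bounds for small depth circuits. In \emph{STOC}, 1986, 6--20.
\bibitem[HS12]{HS} N.~Hindman and D.~Strauss. \emph{Algebra in the Stone--\v{C}ech Compactification}. Second edition, De Gruyter, 2012.
\bibitem[KM18]{KM} T.~Kowalski and G.~Metcalfe. Coherence in modal logic. In \emph{Advances in Modal Logic} 12, 2018. arXiv:1902.02540.
\bibitem[KTV25]{KTV} J.~Kloibhofer, F.~Trucco Dalmas and Y.~Venema. Interpolation for converse PDL. In \emph{TABLEAUX}, 2025.
\bibitem[Mak91]{Mak} L.~Maksimova. Temporal logics of ``the next'' do not have the Beth property. \emph{Journal of Applied Non-Classical Logics} 1 (1991), 73--76.
\bibitem[Mar95]{Marx} M.~Marx. \emph{Algebraic Relativization and Arrow Logic}. PhD thesis, University of Amsterdam, 1995.
\bibitem[Stu09]{Stu} T.~Studer. Common knowledge does not have the Beth property. \emph{Information Processing Letters} 109 (2009), 611--614.
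\bibitem[TW98]{TW} D.~Th\'erien and T.~Wilke. Over words, two variables are as powerful as one quantifier alternation. In \emph{STOC}, 1998, 234--240.
\end{thebibliography}

\end{document}
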